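\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cC}{\mathcal C}\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}\newcommand{\ve}{\varepsilon}
\newcommand{\bs}{\bar\sigma}\newcommand{\ts}{\tilde\sigma}

\begin{document}

\title{Extension of the fluctuation theorem and of Onsager's reciprocity
to systems with constants of motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fluctuation theorem (FT) is proved, to all orders in the forcing and in every stationary state, for a class of reversible systems whose unforced motion is chaotic but has constants of motion that the forcing destroys. The weak field response is in general nonlinear. It is given by a formula whose ergodic case is the fluctuation dissipation theorem (FD) with Onsager reciprocity (OR). A solvable flow obeys (FT) to all orders and violates (FD) and (OR) at first order.
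\end{abstract}

\maketitle

Consider a thermostatted system $\dot x=X_G(x)$, driven by fields $G=(G_1,\ldots,G_s)$. Its phase space $\cC$ is a compact connected manifold without boundary, with a normalized volume $m$. All data are $C^\infty$. The flow is $S^G_t$, and $S_t=S^0_t$. We suppose that {\it (a)} $S_t$ preserves $m$; {\it (b)} the system is {\it reversible}, {\it i.e.} an involution $i$ preserves $m$ and satisfies $S^G_t\,i=i\,S^G_{-t}$; {\it (c)} the {\it constants of motion} of $S_t$ form a submersion $y$ of $\cC$ onto a compact manifold $\cY$ without boundary, with $y(S_tx)=y(ix)=y(x)$. The forcing need not conserve $y$, and $\cY$ may be a single point.

Functions on $\cY$ are also regarded as functions on $\cC$. We write $dy$ for the image of $m$ on $\cY$, and $\Pi A$ for the $m$--average of $A$ over the level sets of $y$. An observable is {\it odd} if $A\circ i=-A$, and then $\Pi A=0$.

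We do not assume that the motions have a unique statistics. A {\it stationary state} $\mu_+$, with averages $\langle\cdot\rangle_+$, is any weak limit point as $T\to\infty$ of $T^{-1}\int_0^T(S^G_t)_*(\varrho\, m)\,dt$, where $\varrho$ is any probability density. This includes every measure that describes the time averages of a set of initial data of positive volume.

The {\it entropy production rate} and the {\it currents} are the odd observables
\begin{equation}
\sigma_G=-{\rm div}_mX_G=G\cdot J_G,\qquad
J_{G,j}=\int_0^1(\partial_j\sigma)_{uG}\,du ,
\end{equation}
where $\partial_j=\partial/\partial G_j$. We set $Y_j=\partial_jX_G|_{G=0}$ and $J_j=J_{0,j}=-{\rm div}_mY_j$.

Under the {\it chaotic hypothesis} (CH), {\it i.e.} for transitive Anosov systems, the fluctuations of $\sigma_G$ obey (FT), \cite{GC}. Gallavotti showed in \cite{G96} that (FT), extended to the currents, reduces to (FD) and (OR) as $G\to0$. A rigorous derivation of the last two is in \cite{GR}. The implication has been made abstract, \cite{JPR}, and carried to higher orders, \cite{AG}, for generating functions that exist and are regular at $G=0$. Outside (CH), Ohm's law and (FT) are known for one particle in a Lorentz gas, \cite{LG}, and there are results on stationary states near certain mixing partially hyperbolic systems, \cite{D1}. In all these models the equilibrium is ergodic, so that $\cY$ is a point.

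Ergodicity already fails for two particles that interact only through a common thermostat, because at $G=0$ each speed is conserved. For such a system it was argued in \cite{BCKL} that the speeds diffuse on the time scale $|G|^{-2}$. Diffusion limits of this type are proved in \cite{D2}, and large deviations from averaging are studied in \cite{Ki}. But (FT) concerns exponentially rare events, with $t\to\infty$ taken {\it before} $G\to0$, and we know of no earlier result on it in this situation. Here we prove (FT) with that order of limits and find what replaces (FD) and (OR).

Instead of (CH) we make two assumptions on the {\it unforced} flow.

{\it (H1)} There is a continuous invariant splitting $T\cC=E^u\oplus E^{cs}$, and there are $c,a>0$, such that $\|dS_{-t}|_{E^u}\|\le Ce^{-ct}$ and $\|dS_t|_{E^{cs}}\|\le C(1+t)^a$ for $t\ge0$.

{\it (H2)} Correlations decay fast at fixed $y$: there is $k_0$ such that for all $r$ and $t\geq 0$
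\begin{equation}
\big|m\big(A'\,(A-\Pi A)\circ S_t\big)\big|\le
C_r(1+t)^{-r}\|A\|_{C^{k_0}}\|A'\|_{C^{k_0}} .
\end{equation}

If $S_t$ is Anosov on each level set, (H1) is automatic. Indeed $dS_t$ acts on $T\cC/E^u$ triangularly with bounded diagonal blocks, so it grows at most linearly there, and the graph transform produces $E^{cs}$. The systems of \cite{G96}, with fast decay of correlations, are thus the case in which $\cY$ is a point. Both assumptions also hold for any number of free particles on a compact manifold of negative curvature, with speeds $c_j(y)>0$. There (H2) follows by applying the exponential mixing of the geodesic flow, \cite{Li}, to one particle at a time.

For smooth odd $A,A'$ define the {\it Green--Kubo form} at fixed $y$:
\begin{equation}
\cE(A,A')=\int_0^\infty\Pi\big(A\;A'\circ S_t\big)\,dt .
\end{equation}
The integral converges in $C^\infty(\cY)$, by Lemma 3 and Eq.~(\ref{Pi}) below. The form is bilinear over functions of $y$, and it is symmetric by time reversal. It is nonnegative, because $\cE(A,A)$ is the limit of $(2t)^{-1}\Pi\big((\int_0^tA\circ S_u\,du)^2\big)$.

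From now on the fields are $\ve G$ with $\ve>0$ small, and we abbreviate $Y=\sum_jG_jY_j$ and $\sigma=G\cdot J$. Let $\Omega$ be the open cone of those $G$ that destroy all the constants of motion, in the sense that $\cE(Y\varphi,Y\varphi)(y)>0$ whenever $\varphi\in C^\infty(\cY)$ and $d\varphi(y)\ne0$. If $\cY$ is a point, $\Omega=\mathbb R^s$. For $G\in\Omega$ and $b\in\mathbb R^s$ the formula
\begin{equation}
\int\psi\,\cA\varphi\,dy=-\int\cE\big(Y\psi-(G-b)\cdot J\,\psi,\;
Y\varphi-b\cdot J\,\varphi\big)\,dy \label{A}
\end{equation}
defines a second order elliptic operator $\cA$ on $\cY$. By the Krein--Rutman theorem and the maximum principle, $\cA$ has a real, algebraically simple eigenvalue $\lambda(G,b)$ with smooth positive right and left eigenfunctions. Since the eigenvalue is simple, it and the normalized eigenfunctions depend smoothly on $(G,b)$.

\medskip
{\bf Theorem.} {\it Assume (a)--(c), (H1) and (H2). There are smooth functions $\lambda_2=\lambda,\lambda_3,\lambda_4,\ldots$ on $\Omega\times\mathbb R^s$ with
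\begin{equation}
\lambda_k(G,b)=\lambda_k(G,G-b),\qquad\lambda_k(G,0)=0,\label{sym}
\end{equation}
and with the following property. Put $I_t=\int_0^tJ_{\ve G}\circ S^{\ve G}_u\,du$. For each $r\ge2$ and each compact set of values of $(G,b)$ there are $C,\ve_0$ such that
\begin{equation}
\Big|\log\mu\big(e^{-\ve\,b\cdot I_t}\big)-t\sum_{k=2}^r\ve^k\lambda_k(G,b)\Big|
\le C\,(1+t\,\ve^{r+1})\label{main}
\end{equation}
for all $\ve<\ve_0$ and all $t\ge0$, where $\mu$ is $m$ or any stationary state of $S^{\ve G}_t$.}
\medskip

We first draw the consequences and then give the proof.

{\it The extension of (FD).} At $b=0$ the right eigenfunction is $1$. Let $\rho>0$ be the left one, with $\int\rho\,dy=1$, and let $\ts=\sigma-Y\log\rho$. By (\ref{A}), the equation for $\rho$ is
\begin{equation}
\int\cE(\sigma\rho-Y\rho,Y\varphi)\,dy=\int\rho\,\cE(\ts,Y\varphi)\,dy=0
\quad\hbox{for all }\varphi .\label{rho}
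\end{equation}
Then {\it in every stationary state}
\begin{equation}
\langle J_{\ve G,j}\rangle_+=\ve\,\cJ_j(G)+O(\ve^2),\qquad
\cJ_j(G)=\int\rho\,\cE(J_j,\ts)\,dy .\label{FD}
\end{equation}
To see this, note that first order perturbation theory in (\ref{A}) gives $\nabla_b\lambda(G,0)=-\cJ(G)$. Use (\ref{main}) with $r=3$ and with $b$ equal to $\pm\ve$ times the $j$--th unit vector. The result is
$\log\mu(e^{\mp\ve^2I_{t,j}})\le\mp t\ve^3\cJ_j+C(1+t\ve^4)$.
For $\mu=\mu_+$, Jensen's inequality and $t\to\infty$ give (\ref{FD}). For $\mu=m$, Chebyshev's inequality and the Borel--Cantelli lemma show that, for almost every initial datum, all limit points of $I_t/t$ equal $\ve\cJ+O(\ve^2)$. The currents as defined in \cite{G96} have the same leading term, \cite{note}.

The density $\rho$ depends only on the direction of $G$. Hence $\cJ$ is homogeneous of degree one, but it need not be linear. If $\cY$ is a point, then $\ts=\sigma$ and (\ref{FD}) becomes $\cJ_j=\sum_k\cE(J_j,J_k)G_k$, which is (FD) with (OR).

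{\it The entropy fluctuations.} Eqs.~(\ref{FD}) and (\ref{rho}), with $\varphi=\log\rho$, give
\begin{equation}
\langle\sigma_{\ve G}\rangle_+=\ve^2\bs+O(\ve^3),\qquad
\bs=G\cdot\cJ=\int\rho\,\kappa\,dy,\qquad\kappa(y)=\cE(\ts,\ts)\ge0 .
\end{equation}
Write $\lambda(\beta)=\lambda(G,\beta G)$. In (\ref{A}) take $b=\beta G$ and replace $\varphi,\psi$ by $\rho^\beta\varphi,\rho^{1-\beta}\psi$. This changes $\sigma$ into $\ts$ and $dy$ into $\rho\,dy$. Define $\Delta$ by $\int\rho\,\psi\Delta\varphi\,dy=-\int\rho\,\cE(Y\psi,Y\varphi)\,dy$, and a vector field $v$ by $v\varphi=\cE(\ts,Y\varphi)$. By (\ref{rho}), $v$ is antisymmetric with respect to $\rho\,dy$. Therefore $\cA$ is conjugate to
\begin{equation}
\Delta+(1-2\beta)\,v-\beta(1-\beta)\,\kappa .
\end{equation}
Let $e^{u_\beta}$ be the positive eigenfunction of this operator. Dividing its eigenvalue equation by $e^{u_\beta}$ and integrating against $\rho\,dy$ yields
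\begin{equation}
\lambda(\beta)=\bs\,\beta(\beta-1)+\int\rho\,\cE(Yu_\beta,Yu_\beta)\,dy .\label{par}
\end{equation}
The last integral is nonnegative. For $\beta\ne0,1$ it vanishes if and only if $\kappa$ is constant. Since $u_0$ is constant, differentiation at $\beta=0$ gives
\begin{equation}
\bs=\tfrac12\lambda''(0)-\int\rho\,\cE(Y\dot u,Y\dot u)\,dy,\qquad
(\Delta+v)\,\dot u=\kappa-\bs .\label{def}
\end{equation}
The second cumulant $C_2$ of \cite{G96} corresponds to $\ve^2\lambda''(0)$. So (\ref{def}) is the general form of the main relation $\langle\sigma\rangle_+=\frac12C_2+O(G^3)$ of that paper, and {\it the latter survives if and only if $\kappa$ is constant}. The step of \cite{G96} that is lost is the bound $O(\ve^j)$ on the $j$--th cumulant: the derivatives of $\ve^2\lambda(\beta)$ all carry the same factor $\ve^2$.

{\it The fluctuation theorem.} Suppose $\bs>0$ and fix an integer $r\ge1$. Let $W=\ve G\cdot I_t$ be the entropy produced in time $t$. Let $\pi_t(p)$ be the $\mu_+$--probability that $W/(t\langle\sigma_{\ve G}\rangle_+)$ lies within $\ve^r$ of $p$. Then {\it for bounded $p$, small $\ve$ and all $t\ge C\ve^{-2r-2}$,}
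\begin{equation}
\frac1{t\langle\sigma_{\ve G}\rangle_+}\log\frac{\pi_t(p)}{\pi_t(-p)}=p+O(\ve^r),
\qquad\frac1t\log\pi_t(p)=-\ve^2\zeta(p)+O(\ve^3),\label{FT}
\end{equation}
{\it where $\zeta(p)=\max_\beta\big(-\beta\bs p-\lambda(\beta)\big)$.}

For the proof put $T=t\ve^2$, $\delta=\ve^r$, $\hat\sigma=\ve^{-2}\langle\sigma_{\ve G}\rangle_+$ and $\ell(\beta)=\sum_{k=2}^{2r+2}\ve^{k-2}\lambda_k(G,\beta G)$. By (\ref{main}), for bounded $\beta$,
\[
\log\langle e^{-\beta W}\rangle_+=T\ell(\beta)+O(1+T\ve\delta^2).
\]
By (\ref{par}), on a large fixed interval centered at $1/2$ the function $\ell(\beta)+\beta\hat\sigma p$ has its minimum at an interior point $\beta_0$. Call the minimum $-\zeta_\ve(p)$. Then $\zeta_\ve=\zeta+O(\ve)$, and (\ref{sym}) gives $\zeta_\ve(-p)=\zeta_\ve(p)+\hat\sigma p$.

Now use the probability measure proportional to $e^{-\beta_0W}\mu_+$. Since $\ell'(\beta_0)=-\hat\sigma p$, Chebyshev's inequality bounds the probability of $|W-T\hat\sigma p|>T\hat\sigma\delta$ by
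\[
2\exp\big(-T\gamma\hat\sigma\delta+CT\gamma^2+C+CT\ve\delta^2\big),\qquad0<\gamma<1 .
\]
Take $\gamma$ a small multiple of $\delta$. The bound is less than $1/2$ when $\ve$ is small and $T\delta^2$ is large. Undoing the change of measure on the complementary event gives $\log\pi_t(p)=-T\zeta_\ve(p)+O(1+T\delta)$, and (\ref{FT}) follows.

By (\ref{par}), $\zeta(p)\le\bs(p-1)^2/4$. If $\kappa$ is constant, equality holds, and this is the Gaussian law of \cite{G96}. Otherwise equality holds only at $p=\pm1$, and the large fluctuations remain non-Gaussian as $\ve\to0$.

{\it The extension of (OR).} Let $G^0\in\Omega$ be {\it conservative}, {\it i.e.} $G^0\cdot J=0$, and put $Y^0=\sum_jG^0_jY_j$. An example is a volume preserving coupling that makes $y$ diffuse. At $G^0$ we have $\rho=1$ and $\cJ=0$. With $\rho_k=\partial_k\rho|_{G^0}$, the derivative of (\ref{rho}) is $\int\cE(J_k-Y^0\rho_k,Y^0\varphi)\,dy=0$. Combining it, for $\varphi=\rho_j$, with the derivative of (\ref{FD}) gives
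\begin{equation}
L_{jk}=\partial_k\cJ_j(G^0)=\int\cE\big(J_j-Y^0\rho_j,\,J_k-Y^0\rho_k\big)\,dy=L_{kj}.\label{OR}
\end{equation}
Equivalently, $g\cdot Lg=\min_\varphi\int\cE(g\cdot J-Y^0\varphi,\,g\cdot J-Y^0\varphi)\,dy$. Thus {\it (OR) holds, with a corrected Green--Kubo matrix, for driving fields that are weak compared with the coupling}. For arbitrary $G\in\Omega$, Eq.~(\ref{sym}) gives $\nabla_b\lambda(G,G)=\cJ(G)$, and hence
\begin{equation}
\cJ(G)=\Big(\tfrac12\int_0^1\nabla_b^2\lambda(G,\beta G)\,d\beta\Big)G .
\end{equation}
The matrix in this formula is symmetric. The Jacobian $\partial_k\cJ_j$ need not be, as we now show.

{\it A solvable flow.} Let $X_0$ generate the geodesic flow of a compact hyperbolic surface, let $i$ reverse the velocity, and add an angle $y$. Choose odd functions $w_1,w_2$ of position and velocity with $\cE(w_j,w_k)=\delta_{jk}$. They can be taken to be closed $1$--forms evaluated on the velocity. In fact a function with zero Green--Kubo variance is a coboundary, \cite{Ra}, so it has zero integral on every closed geodesic, and a closed form with this property is exact. Set
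\begin{equation}
X_G=X_0+(G_1w_1\cos y+G_2w_2\sin y)\,\partial_y,\qquad G_1,G_2>0 .
\end{equation}
All our assumptions hold, with $J_1=w_1\sin y$ and $J_2=-w_2\cos y$. Let $\alpha=G_1^2\cos^2y+G_2^2\sin^2y$. Then $\cE(Y\varphi,Y\varphi)=\alpha\,\varphi'^2$, so $G\in\Omega$. The choice $\rho\propto\alpha^{-1/2}$ gives
\[
\ts=G_1G_2\,\alpha^{-1}(G_2w_1\sin y-G_1w_2\cos y),
\]
for which $\cE(\ts,Y\varphi)=0$. So it solves (\ref{rho}), and $\kappa=G_1^2G_2^2/\alpha$. By Gauss's formula the mean of $\alpha^{-1/2}$ over the circle is $1/\mathsf M$, where $\mathsf M$ is the arithmetic--geometric mean of $G_1$ and $G_2$. Eq.~(\ref{FD}) becomes
\begin{equation}
\cJ_1=G_1G_2\,\partial_2\log\mathsf M,\qquad\cJ_2=G_1G_2\,\partial_1\log\mathsf M .
\end{equation}
Write $\log\mathsf M=\frac12\log(G_1G_2)+F(\xi)$ with $\xi=\log(G_2/G_1)$. The function $F$ is analytic and $F(\xi)=\xi^2/16+O(\xi^4)$. We find
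\begin{equation}
\partial_2\cJ_1=\frac{G_1}{G_2}\,F''(\xi),\qquad
\partial_1\cJ_2=\frac{G_2}{G_1}\,F''(\xi).
\end{equation}
Hence (OR) fails outside a discrete set of directions. The uncorrected relation $\bs=\frac12\lambda''(0)$ fails whenever $G_1\ne G_2$. Yet (\ref{FT}) holds for every $r$.

\medskip
{\it Proof of the theorem.} We construct an approximate eigenfunction $h$ of the operator $\cL=X_{\ve G}-\ve b\cdot J_{\ve G}$. It is only a distribution, but it has positive averages on a class of probability measures that the evolution preserves. This positivity is what controls infinite times.

Embed $\cC$ in $\mathbb R^d$, and let $V_1,\ldots,V_d$ be the projections of the coordinate fields on $T\cC$. Let $E$ be a smooth field of tangent planes of dimension $\dim E^u$, not necessarily integrable. Let $P(x)$ be the $d\times d$ orthogonal projector on $E(x)$, and $e_j=PV_j$. For tensor valued $\psi$ put $D\psi=(e_j\psi)_j$ and $\|\psi\|_q=\max_{k\le q}\sup|D^k\psi|$, with Euclidean norms. If $\nu$ is a probability measure with smooth positive density and $\theta_j={\rm div}_\nu e_j$, then
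\begin{equation}
\nu(\psi\,e_jA)=-\nu\big((e_j\psi+\theta_j\psi)A\big).\label{ibp}
\end{equation}
Call $(E,\nu)$ a {\it $(K,q)$--pair} if the angle between $E$ and $E^{cs}$ is at least $1/K$, and $\|P\|_{q+1}\le K$, $\|\theta\|_q\le K$. For a distribution $A$ define
\[
|A|_{n,q,K}=\sup\big|\nu(\psi\,V_{j_1}\cdots V_{j_k}A)\big| ,
\]
the supremum being over $k\le n$, all indices, all $(K,q)$--pairs and all smooth $\psi$ with $\|\psi\|_q\le1$. This quantity increases with $n,K$ and decreases with $q$.

A set of distributions is {\it tame} if for each $n$ there is $q$ such that, for every $K$, $|\cdot|_{n,q,K}$ is bounded on the set. Bounded sets of $C^\infty$ are tame. Differential operators of bounded order, with coefficients bounded in $C^\infty$, preserve tameness.

Vectors of $E^u$ shrink in the past and $y$ is conserved, so $E^u$ is tangent to the level sets of $y$. Let $\cU$ be the set of planes that are graphs of maps $E^u\to E^{cs}$ of norm at most $1$. Fix a smooth field $E_0$ of planes in $\cU$ that are tangent to the level sets. For every $q$, $(E_0,m)$ is a $(K_0,q)$--pair for some $K_0=K_0(q)$.

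\medskip
{\it Lemma 1. (i) For all $K,q$ there is $K'$ such that $S_t$, $t\ge0$, maps $(K,q)$--pairs to $(K',q)$--pairs. (ii) For each $q$ there is $K_*$ with the following property. Let $G$ be small, let $\nu$ have a smooth positive density, and let $w_t$ be functions, piecewise constant in $t$, with $\|w_t\|_{C^{q+1}}\le1$. Let $\nu_t$ be the normalized image under $S^G_t$ of $\exp(\int_0^tw_u\circ S^G_u\,du)\,\nu$. Then $(dS^G_tE_0,\nu_t)$ is a $(K_*,q)$--pair for all $t\ge t_0(\nu)$, and $t_0(m)=0$.}
\medskip

Let $f$ be a diffeomorphism, $E'=df\,E$, and $\nu'$ the normalized image of $e^g\nu$. Let $B_{jk}$ be the Cartesian components of $df^{-1}e'_j$, so that $df^{-1}e'_j=\sum_kB_{jk}e_k$ and $\|B\|=\|(df|_E)^{-1}\|$. Let $N=(1-P')\,df$. Then
\begin{equation}
\big(D'(\psi\circ f^{-1})\big)\circ f=B\,D\psi,\qquad P'\circ f=\Phi(x,P),\qquad
\theta'_j\circ f=\sum_k\big(B_{jk}(\theta_k+e_kg)+e_kB_{jk}\big).\label{step}
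\end{equation}
Here $B,N,\Phi$ are smooth functions of $(x,P)$, extended off the Grassmannian by nearest point projection. The derivative $\partial_P\Phi$ sends a tangent vector $\xi:E\to E^\perp$ to $N\xi\,(df|_E)^{-1}$, so its norm is at most $\|N\|\|B\|$. Differentiating (\ref{step}) we get
\begin{equation}
(D'^kP')\circ f=(B^{\otimes k}\otimes\partial_P\Phi)D^kP+\ldots,\qquad
(D'^k\theta')\circ f=B^{\otimes(k+1)}D^k\theta+\ldots\label{rec}
\end{equation}
The omitted terms are bounded in terms of $\|P\|_{k-1}$ in the first equation. In the second they are bounded in terms of $\|P\|_{k+1}$, $\|\theta\|_{k-1}$ and $\|g\|_{C^{k+1}}$.

By (H1), planes at angle at least $1/K$ from $E^{cs}$ stay uniformly transversal to it under $f=S_t$, and converge uniformly to $E^u$. For them
\begin{equation}
\|B\|\le C_Ke^{-ct},\qquad\|N\|\le C_K(1+t)^a .\label{BN}
\end{equation}
The second bound holds because $N$ vanishes on $E$ and $E^{cs}$ is a complement of $E$. So we can fix $\tau$ such that, for all small $G$, $f=S^G_\tau$ maps $\cU$ into itself with $\|B\|\le\frac12$ and $\|B\|\|N\|\le\frac12$.

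Under iteration of $f$ each recursion in (\ref{rec}) then contracts by $\frac12$, up to the omitted terms. By induction on $k$, first for $P$ and then for $\theta$, the norms stay bounded, and they eventually fall below constants independent of the initial pair. The bounded time intervals needed to enter $\cU$, or to interpolate between multiples of $\tau$, are covered by (\ref{step}) and (\ref{rec}) without contraction. This proves Lemma 1.

The same formulae and the chain rule give
\begin{equation}
|A\circ f|_{n,q,K}\le C|A|_{n,q,K'}\label{short}
\end{equation}
when $f=S_t$ with bounded $t$, or when $f$ is close enough to the identity.

\medskip
{\it Lemma 2. For each $n$ there is $a_n$ such that, given $q$ and $K$, there are $C,K'$ with
$|A\circ S_t|_{n,q+n,K}\le C(1+t)^{a_n}|A|_{n,q,K'}$ for all $t\ge0$.}
\medskip

By (\ref{short}) it suffices to treat $t=l\tau$ and initial planes in $\cU$. Let $f=S_\tau$, and label by $j$ the objects belonging to the $j$--th image of the pair. Let $\nabla^nA$ be the array of the $V_{j_1}\cdots V_{j_n}A$. Modulo terms of lower order, the functional to be estimated is $\nu_0(\Psi_0\cdot\nabla^n(A\circ f^l))$, where $\Psi_0$ is a section of $(T\cC)^{\otimes n}$ with $\|\Psi_0\|_{q+n}\le C$.

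Apply the chain rule for one step, and split each factor as $df=N+P'df$. After commuting the $V$'s, a term containing $P'$ has a derivative along $E'$ in front. Eq.~(\ref{ibp}) removes that derivative. Hence
\begin{equation}
\nu_j\big(\Psi_j\cdot\nabla^n(A\circ f)\big)=\nu_{j+1}(\Psi_{j+1}\cdot\nabla^nA)+\nu_{j+1}(Q_{j+1}A),
\qquad\Psi_{j+1}\circ f=N_j^{\otimes n}\Psi_j .\label{tel}
\end{equation}
Here $Q_{j+1}$ has order at most $n-1$, and its coefficients have $\|\cdot\|_{q+n-1}\le C\|\Psi_j\|_{q+n}$.

Since $N_{j-1}\cdots N_0=(1-P_j)\,df^j$, Eq.~(\ref{BN}) gives $\|\Psi_j\|_0\le C(1+j)^{an}$. For $k\ge1$,
\[
(D^k\Psi_{j+1})\circ f=(B_j^{\otimes k}\otimes N_j^{\otimes n})D^k\Psi_j+O(\|\Psi_j\|_{k-1}).
\]
A product of $j'$ consecutive coefficients of this recursion has norm at most $C2^{-j'}(1+j')^{an}$, which is summable in $j'$. So $\|\Psi_j\|_{q+n}\le C(1+j)^{an}$, with an exponent independent of $q$. Iterating (\ref{tel}) expresses the functional as
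\[
\nu_l(\Psi_l\cdot\nabla^nA)+\sum_{j=1}^l\nu_j\big(Q_j(A\circ f^{l-j})\big).
\]
Lemma 2 follows by induction on $n$, with $a_0=0$ and $a_n=a_{n-1}+an+1$.

We need two more estimates. The first is that, for tame $A$, the average $\Pi A$ is smooth and
\begin{equation}
\|\Pi A\|_{C^n}\le C|A|_{n,q,K_0}.\label{Pi}
\end{equation}
Indeed, since $E_0$ is tangent to the level sets, $(E_0,\varphi\,m)$ is a $(K_0,q)$--pair for {\it every} smooth positive probability density $\varphi(y)$. Therefore $\|\Pi(QA)\|_\infty\le C|A|_{n,q,K_0}$ for each smooth differential operator $Q$ of order at most $n$. If $Z$ is a vector field on $\cY$ and $\tilde Z$ is a lift of it, then $Z\Pi A=\Pi\big(\tilde ZA+({\rm div}_m\tilde Z-{\rm div}\,Z)A\big)$. Iterating this identity gives (\ref{Pi}).

The second concerns the mollifier $MA(x)=\int A(\Xi(x+\eta z))\chi(z)\,dz$. Here $\Xi$ is the nearest point projection on $\cC$, and $\chi$ is a smooth compactly supported probability density on $\mathbb R^d$. The kernel of $M$ is smooth, with derivatives of order $k$ of size $O(\eta^{-d-k})$. Also, $M$ is an average of compositions with diffeomorphisms near the identity. Using (\ref{short}) and differentiating in $\eta$, we obtain for small $\eta$
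\begin{equation}
|MA|_{n,q,K}\le C|A|_{n,q,K'},\quad|MA-A|_{n,q,K}\le C\eta|A|_{n+1,q,K'},\quad
\|MA\|_{C^k}\le C\eta^{-d-k-q}|A|_{0,q,K_0}.\label{moll}
\end{equation}

\medskip
{\it Lemma 3. If $A$ ranges over a tame set with $\Pi A=0$, and $t$ over $[0,\infty)$, then $(1+t)^rA\circ S_t$ ranges over a tame set, for every $r$.}
\medskip

Fix $n$, and choose $q$ so that $|A|_{n+1,q,K}$ is bounded for each $K$. With $UA=A\circ S_t$,
\[
UA=U(A-MA)+(1-M)UMA+M\Pi(MA-A)+MU(1-\Pi)MA .
\]
Apply one of the functionals that define $|\cdot|_{n,q+n+1,K}$. By Lemma 2, (\ref{Pi}) and (\ref{moll}), the first three terms contribute $O(\eta(1+t)^{a_{n+1}})$. The functional composed with $M$ has the form $m(A'\,\cdot)$ with $\|A'\|_{C^{k_0}}\le C\eta^{-d-n-k_0}$. By (H2) the last term therefore contributes $O((1+t)^{-r'}\eta^{-2d-2k_0-n-q})$, for every $r'$. Take $\eta$ a small multiple of $(1+t)^{-r-a_{n+1}}$, and then $r'$ large. This proves Lemma 3.

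It follows that $RA=\int_0^\infty(A-\Pi A)\circ S_t\,dt$ is a well defined distribution for tame $A$. The map $R$ preserves tame sets, commutes with multiplication by functions of $y$, and satisfies $X_0RA=\Pi A-A$.

We can now construct $h$. Let $\cL\sim X_0+\sum_{k\ge1}\ve^k\cL_k$ be the Taylor expansion, so that $\cL_1=Y-b\cdot J$. By reversibility $\cL_k\varphi$ is odd for every $\varphi\in C^\infty(\cY)$, so $\Pi\cL_k\varphi=0$. The adjoint of $\cL_1$ with respect to $m$ is $-Y+(G-b)\cdot J$. Comparison with (\ref{A}) shows that $\Pi\cL_1R\cL_1\varphi=\cA\varphi$.

Put $\lambda_1=0$ and $F_0=0$. With $\varphi_k\in C^\infty(\cY)$ still to be chosen, define
\[
h_k=\varphi_k+RF_k,\qquad F_k=\sum_{j=1}^k(\cL_j-\lambda_j)h_{k-j}.
\]
The coefficient of $\ve^k$ in the formal product $(\cL-\sum_j\ve^j\lambda_j)\sum_j\ve^jh_j$ is $X_0h_k+F_k=\Pi F_k$. Using $\Pi\cL_j\varphi=0$ we find
\[
\Pi F_1=0,\qquad\Pi F_2=(\cA-\lambda_2)\varphi_0,\qquad
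\Pi F_k=(\cA-\lambda_2)\varphi_{k-2}-\lambda_k\varphi_0+g_k\quad(k\ge3).
\]
The function $g_k$ is determined by $\varphi_0,\ldots,\varphi_{k-3}$ and $\lambda_2,\ldots,\lambda_{k-1}$, and it is smooth by (\ref{Pi}).

Take $\lambda_2=\lambda$, with eigenfunction $\varphi_0>0$. Since $\lambda$ is algebraically simple, the Fredholm alternative gives a unique $\lambda_k$, and a unique smooth $\varphi_{k-2}$ of zero mean, such that $\Pi F_k=0$. These depend smoothly on $(G,b)$. Indeed the $\cL_j$ are polynomial in $(G,b)$, and the linear maps of $C^\infty(\cY)$ built from them with $R$ and $\Pi$ preserve bounded sets, so they are continuous.

Let $h=\sum_{k\le r}\ve^kh_k$ and $\Lambda=\sum_{k\le r}\ve^k\lambda_k$. For small $\ve$ and $(G,b)$ in the given compact set, the distributions $\ve^{-1}(h-\varphi_0)$ and $\ve^{-r-1}(\cL-\Lambda)h$ form a tame set. Take the $q$ that tameness provides for $n=0$, and the corresponding $K_*$ of Lemma 1. Since $\varphi_0$ is bounded below, for small $\ve$ and every $(K_*,q)$--pair
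\begin{equation}
C^{-1}\le\nu(h)\le C,\qquad|\nu(\cL h)-\Lambda\,\nu(h)|\le C\ve^{r+1}.\label{CW}
\end{equation}

Apply Lemma 1(ii) with $\nu=m$ and $w_t=-\ve b\cdot J_{\ve G}$. Put $Z(t)=m(e^{-\ve b\cdot I_t})$ and
\[
H(t)=m\big(e^{-\ve b\cdot I_t}\,h\circ S^{\ve G}_t\big)=Z(t)\,\nu_t(h).
\]
Then $H'(t)=Z(t)\,\nu_t(\cL h)$. By (\ref{CW}), $|H'/H-\Lambda|\le C\ve^{r+1}$ and $|\log H-\log Z|\le C$ at all times. Integration in $t$ proves (\ref{main}) for $\mu=m$.

Next let $\varrho$ be smooth and positive, and switch on the weight $w_t$ only at a time $t_1\ge t_0(\varrho\,m)$. The same argument proves (\ref{main}) for $\mu=(S^{\ve G}_{t_1})_*(\varrho\,m)$, with constants independent of $\varrho$ and $t_1$. At fixed $t$ and $\ve$, Eq.~(\ref{main}) says that the $\mu$--integral of a given continuous function lies in a given closed interval. This property survives averaging over $t_1$, weak limits, and approximation of $\varrho$ in $L^1$. So (\ref{main}) holds for every stationary state.

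Finally, the involution $x\mapsto iS^{\ve G}_tx$ changes the sign of $I_t$ and has Jacobian $e^{-\ve G\cdot I_t}$. This gives the transient identity of \cite{ES},
$m(e^{-\ve b\cdot I_t})=m(e^{-\ve(G-b)\cdot I_t})$.
Insert it in (\ref{main}), divide by $t$, let $t\to\infty$ and compare powers of $\ve$. We obtain the first relation in (\ref{sym}). The second follows in the same way from $b=0$. The theorem is proved.

\medskip
Thus reversibility and chaos at fixed $y$ are enough for (FT) to all orders. The passage from (FT) to the usual (FD) and (OR) needs, in addition, the ergodicity of the equilibrium. Without it they are replaced by (\ref{FD}), (\ref{def}) and (\ref{OR}), which reduce to the relations of \cite{G96} when $\cY$ is a point.

The result is asymptotic in $\ve$. The error in the first relation of (\ref{FT}) is smaller than any power of $\ve$, but we do not claim that it vanishes at fixed $\ve$, as it does under (CH). Directions outside $\Omega$ are not covered. Neither are singular level sets, such as those in \cite{BCKL} on which a particle is at rest.

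{\it Attributions:} The pairs above are a variant of Dolgopyat's standard pairs, \cite{D1,D2}, and the seminorms are modelled on those of Gou\"ezel and Liverani, \cite{GL}. The series for $h$ is the perturbed test function expansion of \cite{PSV}, whose first orders at $b=0$ appear formally in \cite{BCKL}. The use of (\ref{CW}) is the Collatz--Wielandt argument. For stochastic dynamics, the symmetry of tilted generators is due to \cite{LS}, the parabolic bound to \cite{TUR}, and the analogue of (\ref{def}) to \cite{PNRJ}.

\begin{thebibliography}{99}

\bibitem{GC} G. Gallavotti and E.G.D. Cohen, Phys. Rev. Lett. {\bf 74}, 2694 (1995); for flows, G. Gentile, Forum Math. {\bf 10}, 89 (1998).

\bibitem{G96} G. Gallavotti, {\it Extension of Onsager's reciprocity to large fields and the chaotic hypothesis}, Phys. Rev. Lett. {\bf 77}, 4334 (1996).

\bibitem{GR} G. Gallavotti and D. Ruelle, Commun. Math. Phys. {\bf 190}, 279 (1997).

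\bibitem{JPR} V. Jak\v si\'c, C.-A. Pillet and L. Rey-Bellet, Nonlinearity {\bf 24}, 699 (2011). For a recent account of fluctuation theorems see N. Cuneo, V. Jak\v si\'c, C.-A. Pillet and A. Shirikyan, arXiv:2602.11768.

\bibitem{AG} D. Andrieux and P. Gaspard, J. Stat. Mech. P02006 (2007); M. Porta, arXiv:0909.2932.

\bibitem{LG} N. Chernov, G. Eyink, J.L. Lebowitz and Ya.G. Sinai, Commun. Math. Phys. {\bf 154}, 569 (1993); M. Demers, L. Rey-Bellet and H.-K. Zhang, arXiv:1712.01112.

\bibitem{D1} D. Dolgopyat, Invent. Math. {\bf 155}, 389 (2004); M. Tsujii and Z. Zhang, arXiv:2604.18891.

\bibitem{BCKL} F. Bonetto, N. Chernov, A. Korepanov and J.L. Lebowitz, arXiv:1210.7720.

\bibitem{D2} D. Dolgopyat, Mosc. Math. J. {\bf 5}, 537 (2005); D. Dolgopyat and C. Liverani, Commun. Math. Phys. {\bf 308}, 201 (2011).

\bibitem{Ki} Y. Kifer, arXiv:0710.2405; J. De Simoi and C. Liverani, arXiv:1408.5453.

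\bibitem{Li} C. Liverani, Ann. Math. {\bf 159}, 1275 (2004). Smooth contact Anosov flows, in particular geodesic flows on compact negatively curved manifolds, mix exponentially for H\"older observables with respect to the contact volume.

\bibitem{note} The currents $\partial_j\sigma_G$ of \cite{G96} differ from $J_{G,j}$ by the fields times smooth odd observables. Any such observable can be appended to the list $J_G$, with its own field held at zero, without changing the proofs. Its stationary average is therefore $O(\ve)$, and the averages of the two kinds of current differ by $O(\ve^2)$.

\bibitem{Ra} M. Ratner, Israel J. Math. {\bf 16}, 181 (1973).

\bibitem{ES} D.J. Evans and D.J. Searles, Phys. Rev. E {\bf 50}, 1645 (1994); for several currents see \cite{JPR}.

\bibitem{GL} S. Gou\"ezel and C. Liverani, Ergodic Theory Dynam. Systems {\bf 26}, 189 (2006).

\bibitem{PSV} G. Papanicolaou, D. Stroock and S.R.S. Varadhan, {\it Martingale approach to some limit theorems}, Duke Turbulence Conference (1976).

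\bibitem{LS} J. Kurchan, J. Phys. A {\bf 31}, 3719 (1998); J.L. Lebowitz and H. Spohn, J. Stat. Phys. {\bf 95}, 333 (1999).

\bibitem{TUR} P. Pietzonka, A.C. Barato and U. Seifert, Phys. Rev. E {\bf 93}, 052145 (2016); T.R. Gingrich, J.M. Horowitz, N. Perunov and J.L. England, Phys. Rev. Lett. {\bf 116}, 120601 (2016).

\bibitem{PNRJ} S. Pigolotti, I. Neri, \'E. Rold\'an and F. J\"ulicher, Phys. Rev. Lett. {\bf 119}, 140604 (2017).

\end{thebibliography}
\end{document}
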